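\documentclass[letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\br}{\overline}

\begin{document}
\title[John domains and weak tangents]{An elementary proof of the weak tangent characterization of John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karafyllia proved that a bounded simply connected planar domain $D$ is a John domain precisely when the domains obtained by blowing up $D$ at its boundary are John domains. We give a short proof that starts from the definitions and uses only the Arzel\`a--Ascoli theorem and Janiszewski's theorem. The proof preserves the John constant under blow-up. It also shows that the condition on blow-ups is sufficient for every bounded domain in $\R^N$.
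\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give an elementary proof of a theorem of Karafyllia \cite{Kar}, which recognizes simply connected John domains from the small-scale geometry of their boundaries. This geometry is recorded by weak tangents. Given a domain $D$, points $p_n\in\partial D$ and positive scales $\lambda_n\to0$, we put
\[D_n=\frac{D-p_n}{\lambda_n}.\]
If $\partial D_n$ converges to a closed set $Y$ in the local Hausdorff sense (see Section \ref{prelim}), then $Y$ is called a \textit{weak tangent} of $\partial D$. A component of the complement of $Y$ is called a \textit{$D$-component} if one of its points belongs to infinitely many $D_n$.

Several classes of sets have been described in such terms. V\"ais\"al\"a \cite{Vai} characterized uniform domains by a compactness property. Kinneberg \cite{Kin} showed that quasicircles are the Jordan curves all of whose weak tangents are connected. John domains go back to John \cite{Jo} and Martio--Sarvas \cite{MS}. As in \cite{Kar}, we use the definition of N\"akki--V\"ais\"al\"a \cite{NV}, which also covers unbounded domains.

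\begin{definition}
Let $A\ge1$. A rectifiable curve $\gamma\colon[0,L]\to D$, parametrized by arc length, is an \textit{$A$-John curve} in the domain $D$ if
\[\min\{s,L-s\}\le A\dist(\gamma(s),\partial D)\quad\text{for all } s\in[0,L].\]
The domain is an \textit{$A$-John domain} if any two of its points are joined by such a curve. It is a \textit{John domain} if this holds for some $A$.
\end{definition}

For a bounded simply connected planar John domain, Kinneberg \cite[Theorem 5.6]{Kin} bounded the number of components of each weak tangent of the boundary. Karafyllia obtained a full characterization by passing to the $D$-components.

\begin{theorem}[{\cite[Theorem 1.2]{Kar}}]\label{main}
For a bounded simply connected domain $D\subset\C$, the following conditions are equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $D$ is a John domain.
\item There is $A\ge1$ such that, for all weak tangents $Y$ of $\partial D$, all $D$-components of $\C\setminus Y$ are $A$-John domains.
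\item For all weak tangents $Y$ of $\partial D$, all $D$-components of $\C\setminus Y$ are John domains.
\end{enumerate}
\end{theorem}

\begin{remark}
If $D$ is an $A$-John domain, we obtain (2) with the same $A$, as stated in \cite[Remark 1.3]{Kar}. Our proof that (3) implies (1) applies to every bounded domain in $\R^N$, with no topological assumption. This answers, for that implication, the question about higher dimensions raised in \cite{Kar}.
\end{remark}

The proof in \cite{Kar}, the only earlier one known to us, relies on several results of geometric function theory. To pass from (1) to (2), it uses Riemann maps, the Carath\'eodory kernel theorem, and the theorem that hyperbolic geodesics of a simply connected John domain are John curves (\cite[Theorem 5.2]{NV}, see also \cite[Theorem 4.1]{GHM}). To pass from (3) to (1), it uses the equivalence of the length and diameter forms of the John condition, a stopping-time decomposition of curves, and the ball separation property of quasihyperbolic geodesics.

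None of these is needed here. For the first implication we take limits of John curves directly, after keeping their lengths bounded by a separation argument. For the second, which is the harder one in \cite{Kar}, we keep Karafyllia's plan of blowing up along a geodesic that violates the John condition, but we change the metric. We replace the quasihyperbolic density $1/\delta$ of Gehring--Palka \cite{GP}, where $\delta$ is the distance to the boundary, by $1/\delta^2$. In a John domain, any two points far from the boundary are close in the new metric, and this rules out the limiting geodesic at once.

Some of the devices are borrowed. The center of the blow-up is chosen as in Zalcman's rescaling lemma \cite{Zal}. Other powers of $\delta$ were used as densities by Gehring--Martio \cite{GM}. Carrots, and the use of plane separation theorems for John domains, are standard; see \cite{NV,Pom}. Limits of John curves were used by Su--Zhang \cite{SZ} to prove that the John constant of bounded domains is lower semicontinuous.

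Section \ref{prelim} contains two routine facts about convergence, and Theorem \ref{main} is proved in Section \ref{mainproof}. Section \ref{further}, which is not needed for that proof, treats the constant $A=1$ and the role of simple connectivity.

\section{Preliminaries}\label{prelim}

We work in $\R^N$, $N\ge2$, and identify $\C$ with $\R^2$. Balls $B(z,r)$ and $\varepsilon$-neighborhoods $N_\varepsilon(E)$ are open. For a domain $G\subsetneq\R^N$ we write
\[\delta_G(z)=\dist(z,\R^N\setminus G),\quad z\in\R^N.\]
This function is $1$-Lipschitz and equals $\dist(\cdot,\partial G)$ in $G$. Curves are rectifiable and, unless we say otherwise, parametrized by arc length. We denote length by $\ell$ and use the same symbol for a curve and its trace.

\subsection{Convergence of sets}

Closed sets $Y_n$ converge to a closed set $Y$ in the \textit{local Hausdorff sense} if, for every ball $B$ and every $\varepsilon>0$,
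\[Y_n\cap B\subset N_\varepsilon(Y)\quad\text{and}\quad Y\cap B\subset N_\varepsilon(Y_n)\]
for all large $n$. By the triangle inequality, this agrees with \cite[Definition 2.2]{Kar}. The next lemma is standard; see \cite[Chapter 4]{RW}.

\begin{lemma}\label{conv}
Let $Y_n$ be closed sets containing $0$. Then $Y_n\to Y$ in the local Hausdorff sense if and only if $\dist(\cdot,Y_n)\to\dist(\cdot,Y)$ locally uniformly. Moreover, some subsequence of $\{Y_n\}$ always converges.
\end{lemma}

\begin{proof}
If $Y_n\to Y$, then $0\in Y$, so the points of $Y_n$ and of $Y$ nearest to $z\in B(0,R)$ lie in $B(0,2R)$. The two inclusions for this ball give $|\dist(z,Y_n)-\dist(z,Y)|\le\varepsilon$. The converse follows by evaluating the distance functions on $Y_n\cap B$ and $Y\cap B$.

By the Arzel\`a--Ascoli theorem, a subsequence of $\dist(\cdot,Y_n)$ converges locally uniformly to a $1$-Lipschitz function $u$. Put $Y=u^{-1}(0)$, so that $u\le\dist(\cdot,Y)$. Points of $Y_n$ nearest to $z$ accumulate at a point of $Y$ whose distance from $z$ is $u(z)$. Hence $u=\dist(\cdot,Y)$.
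\end{proof}

\subsection{D-components}

Let $D\subsetneq\R^N$ be a domain, and let $D_n$ and $Y$ be as in the Introduction. Note that $0\in\partial D_n$, and that $\delta_U=\dist(\cdot,Y)$ in each component $U$ of $\R^N\setminus Y$.

\begin{lemma}\label{comp}
Let $U$ be a $D$-component. After passing to a subsequence, every compact set $K\subset U$ lies in $D_n$ for all large $n$, and $\delta_{D_n}\to\delta_U$ uniformly on $K$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which some $z\in U$ lies in every $D_n$. Enlarge $K$ to a compact connected subset of $U$ containing $z$. By Lemma \ref{conv}, this set misses $\partial D_n$ for large $n$, so it lies in $D_n$. The convergence also follows from Lemma \ref{conv}.
\end{proof}

\section{Main theorem}\label{mainproof}

We prove one proposition for each direction of Theorem \ref{main}.

\begin{proposition}\label{necessary}
Let $A>1$ and let $D\subsetneq\C$ be a simply connected $A$-John domain. Then, for each weak tangent $Y$ of $\partial D$, all $D$-components of $\C\setminus Y$ are $A$-John domains.
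\end{proposition}

The only obstacle is that John curves joining two fixed points in $D_n$ may escape to infinity. The next two lemmas remove it. Write $\delta=\delta_D$. A \textit{carrot} from $a\in D$ is a curve $\gamma$ in $D$ with $\gamma(0)=a$ and $s\le A\delta(\gamma(s))$ for all $s$. Let $C(a)$ be the set of points reached by carrots from $a$. The two halves of an $A$-John curve are carrots from its end points. Conversely, two carrots that end at the same point form an $A$-John curve.

Call a curve $\eta$ in $\C$ \textit{steep} if $\delta(\eta(s))+s/A$ is non-increasing. Then
\begin{equation}\label{steep}
\text{if a steep curve starting at $z$ meets $C(a)$, then $z\in C(a)$.}
\end{equation}
Indeed, follow a carrot from $a$ to the meeting point $\eta(s_0)$, and then run backwards along $\eta$. On reaching $\eta(s)$, the length travelled is at most $A\delta(\eta(s_0))+s_0-s\le A\delta(\eta(s))$.

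\begin{lemma}\label{exit}
There is $M=M(A)>1$ with the following property. If $D\subset\C$ is simply connected, $0\in\partial D$ and $r>0$, then each $z$ with $|z|=Mr$ is joined to $\C\setminus D$ by a steep curve that avoids $B(0,r)$.
\end{lemma}

\begin{proof}
Fix $c\in(1/A,1)$. Let $\eta$ be one full turn of a logarithmic spiral about $0$ that starts at $z$ and satisfies $\langle\eta',\eta/|\eta|\rangle=-c$. During this turn $|\eta|$ shrinks by a factor depending only on $c$. So we can choose $M$ such that $|\eta|\ge 2r/(c-1/A)>2r$ throughout.

Call $\zeta$ \textit{free} if some shortest segment from $\zeta$ to $\C\setminus D$, possibly degenerate, avoids $B(0,r)$. The free points form a closed set. If $\zeta\in\eta$ is not free, then $\delta(\zeta)>|\zeta|-r$, and hence $2r\zeta/|\zeta|\in D$. As $D$ is simply connected and omits $0$, it does not contain the whole circle $\partial B(0,2r)$. Thus $\eta$ has a first free point $\eta(s_0)$.

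For $0<s<s_0$, choose $y\in B(0,r)$ on a shortest segment from $\eta(s)$ to $\C\setminus D$. We have $\delta(w)\le|w-y|+\delta(y)$ for all $w$, with equality at $w=\eta(s)$. So, if the Lipschitz function $\delta\circ\eta$ is differentiable at $s$, then
\[(\delta\circ\eta)'(s)=\Big\langle\eta'(s),\frac{\eta(s)-y}{|\eta(s)-y|}\Big\rangle\le-c+\frac{2r}{|\eta(s)|}\le-\frac1A.\]
Therefore $\eta|_{[0,s_0]}$ is steep. Continue it by a shortest segment to $\C\setminus D$ that avoids $B(0,r)$. Along this segment $\delta$ decreases at unit rate.
\end{proof}

We recall Janiszewski's theorem \cite[\S1.1]{Pom}: if two closed subsets of the sphere $\widehat\C$ have connected intersection, and neither of them separates two given points, then their union does not separate these points.

\begin{lemma}\label{meet}
Let $D\subset\C$ be a simply connected $A$-John domain with $0\in\partial D$. Let $a,b$ be joined by a curve $\sigma\subset D\cap B(0,r)$, and put $R=Mr$. Then the sets $P=C(a)\cap\br B(0,R)$ and $Q=C(b)\cap\br B(0,R)$ satisfy $\dist(P,Q)=0$.
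\end{lemma}

\begin{proof}
Suppose that $\dist(P,Q)>0$. Take an $A$-John curve from $a$ to $b$, with midpoint $m$ and halves $\alpha\subset C(a)$ and $\beta\subset C(b)$. Since $m\notin P\cap Q$, we have $|m|>R$. So the circle $S=\partial B(0,R)$ separates $a$ from $m$.

Cover $\br P\cap S$ by finitely many open arcs of $S$ whose closures miss $Q$. Let $F_1$ be the union of these closures, and let $F_2$ be the part of $S$ not covered by the open arcs. Then $F_1\cup F_2=S$, $F_1$ misses $C(b)$, $F_2$ misses $C(a)$, and $F_1\cap F_2$ is finite.

Join each point of $F_1\cap F_2$ to $\C\setminus D$ by a curve from Lemma \ref{exit}. Let $X$ be the union of these curves and $\widehat\C\setminus D$. This set is closed, and it is connected because $D$ is simply connected. It misses $\sigma$ and, by \eqref{steep}, it misses $C(a)\cup C(b)$. Hence $a$ is joined to $m$ by $\sigma\cup\beta$ outside $X\cup F_1$, and by $\alpha$ outside $X\cup F_2$. These two closed sets intersect in $X$. By Janiszewski's theorem, $X\cup S$ does not separate $a$ from $m$, which is a contradiction.
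\end{proof}

\begin{proof}[Proof of Proposition \ref{necessary}]
Let $U$ be a $D$-component, and pass to the subsequence of Lemma \ref{comp}. Join $a,b\in U$ by a curve $\sigma\subset U$ and choose $r$ with $\sigma\subset B(0,r)$. For large $n$ we have $\sigma\subset D_n$. Lemma \ref{meet} then gives carrots $\alpha_n$ from $a$ and $\beta_n$ from $b$ in $D_n$, whose final points lie in $\br B(0,R)$ and are less than $1/n$ apart. Since $\delta_{D_n}(z)\le|z|$, their lengths are at most $AR$.

Parametrize these carrots on $[0,1]$ with constant speed. Along a subsequence, they converge uniformly to curves $\alpha$ and $\beta$ with $\alpha(1)=\beta(1)$. Lower semicontinuity of length and Lemma \ref{conv} give
\[\ell(\alpha|_{[0,t]})\le A\dist(\alpha(t),Y),\quad 0\le t\le1.\]
As $\alpha(0)=a\notin Y$, this inequality shows that $\alpha$ misses $Y$. So $\alpha$ is a carrot in $U$. The same holds for $\beta$, and together they form an $A$-John curve from $a$ to $b$ in $U$.
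\end{proof}

We turn to the converse. For a domain $G\subsetneq\R^N$, the \textit{weighted length} of a curve $\gamma$ in $G$ is $\int_\gamma\delta_G^{-2}\,ds$. Let $d_G(a,b)$ be the infimum of the weighted lengths of curves joining $a$ to $b$ in $G$. This is a finite metric, continuous on $G\times G$.

\begin{lemma}\label{close}
If $G$ is an $A$-John domain, then
\[d_G(a,b)\le(2A+1)^2\Big(\frac1{\delta_G(a)}+\frac1{\delta_G(b)}\Big),\quad a,b\in G.\]
\end{lemma}

\begin{proof}
On the first half of an $A$-John curve $\gamma$ from $a$ to $b$, we have $2A\delta_G(\gamma(s))\ge2s$ and $\delta_G(\gamma(s))\ge\delta_G(a)-s$. Adding, we get $(2A+1)\delta_G(\gamma(s))\ge\delta_G(a)+s$. So this half has weighted length at most $(2A+1)^2/\delta_G(a)$. The other half is treated in the same way.
\end{proof}

\begin{proposition}\label{sufficient}
Let $D\subset\R^N$ be a bounded domain that is not a John domain. Then, for some weak tangent $Y$ of $\partial D$, some $D$-component of $\R^N\setminus Y$ is not a John domain.
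\end{proposition}

\begin{proof}
Write $\delta=\delta_D$. For each $n$, choose two points of $D$ that are not joined by any $n$-John curve. Join them by a curve $\gamma_n\colon[0,L_n]\to D$ whose weighted length is within $1$ of the infimum. Every subcurve of $\gamma_n$ is then also within $1$ of the infimum for its own end points. Let
\[\mu_n=\max_{0\le s\le L_n}\frac{\min\{s,L_n-s\}}{\delta(\gamma_n(s))}>n.\]
Let $s_n$ attain the maximum and put $\lambda_n=\delta(\gamma_n(s_n))$. Then $\min\{s_n,L_n-s_n\}=\mu_n\lambda_n$, and the definition of $\mu_n$ gives
\begin{equation}\label{select}
\delta(\gamma_n(s_n+\lambda_nt))\ge\lambda_n\Big(1-\frac{|t|}{\mu_n}\Big),\quad |t|\le\mu_n.
\end{equation}

We claim that $\lambda_n\to0$. Otherwise $\lambda_n\ge2c>0$ along a subsequence. By \eqref{select}, the subcurves given by $|t|\le\mu_n/2$ lie in the compact set $\{\delta\ge c\}$, on which $d_D$ is bounded. Their weighted lengths are therefore bounded. But these weighted lengths are at least $\mu_n\lambda_n/(\diam D)^2$, which tends to infinity. This proves the claim.

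Let $p_n\in\partial D$ be a point nearest to $\gamma_n(s_n)$, and set
\[D_n=\frac{D-p_n}{\lambda_n},\qquad \Gamma_n(t)=\frac{\gamma_n(s_n+\lambda_nt)-p_n}{\lambda_n},\quad|t|\le\mu_n.\]
The curves $\Gamma_n$ have unit speed and $|\Gamma_n(0)|=1$. Along a subsequence, $\partial D_n$ converges to a weak tangent $Y$, and $\Gamma_n$ converges locally uniformly to a continuous map $\Gamma\colon\R\to\R^N$. By \eqref{select} and Lemma \ref{conv}, $\dist(\Gamma(t),Y)\ge1$ for all $t$. So $\Gamma$ lies in one component $U$ of $\R^N\setminus Y$. This is a $D$-component, because $\Gamma(0)\in B(\Gamma_n(0),1)\subset D_n$ for large $n$. Pass to the subsequence of Lemma \ref{comp}, and put
\[\rho(t)=\frac{1}{\delta_U(\Gamma(t))}\in(0,1].\]

Fix $t_1<t_2$. Rescaling from $D$ to $D_n$ multiplies weighted lengths by $\lambda_n$. Hence, for large $n$,
\[\int_{t_1}^{t_2}\frac{dt}{\delta_{D_n}(\Gamma_n(t))^2}\le d_{D_n}(\Gamma_n(t_1),\Gamma_n(t_2))+\lambda_n.\]
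The left side tends to $\int_{t_1}^{t_2}\rho^2\,dt$. Any curve from $\Gamma(t_1)$ to $\Gamma(t_2)$ in $U$, extended by two segments whose lengths tend to $0$, joins $\Gamma_n(t_1)$ to $\Gamma_n(t_2)$ in $D_n$ for large $n$. So, by Lemma \ref{comp}, the upper limit of the right side is at most $d_U(\Gamma(t_1),\Gamma(t_2))$.

If $U$ were an $A$-John domain for some $A$, Lemma \ref{close} would now give
\begin{equation}\label{final}
\int_{t_1}^{t_2}\rho(t)^2\,dt\le(2A+1)^2\big(\rho(t_1)+\rho(t_2)\big)\quad\text{for all } t_1<t_2.
\end{equation}
Since $\rho\le1$, it follows that $\int_\R\rho^2\,dt<\infty$. We can therefore let $t_1\to-\infty$ and $t_2\to+\infty$ along sequences on which $\rho\to0$. Then \eqref{final} yields $\int_\R\rho^2\,dt=0$, which is impossible because $\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A John domain is an $A$-John domain for some $A>1$, so (1) implies (2) by Proposition \ref{necessary}. Clearly (2) implies (3). By Proposition \ref{sufficient}, (3) implies (1).
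\end{proof}

\section{Further remarks on weak tangents}\label{further}

Proposition \ref{necessary} preserves every John constant $A>1$. In the setting of Theorem \ref{main}, the remaining value $A=1$ is preserved for a simpler reason.

\begin{lemma}
A bounded $1$-John domain $D\subset\C$ is a disk. For each weak tangent of $\partial D$, all $D$-components are $1$-John domains.
\end{lemma}

\begin{proof}
The midpoint $m$ of a $1$-John curve from $a$ to $b$ satisfies $|a-b|\le2\delta_D(m)$. Hence $2\max\delta_D\ge\diam D$. So $D$ contains a disk of diameter $\diam D$, and therefore equals this disk. The weak tangents of a circle are lines, so the $D$-components are half-planes. If $a$ lies in the upper half-plane and $T$ is large, then $|iT-a|\le T$, and the segment $[a,iT]$ is a carrot with constant $1$. Two such segments with the same $T$ form a $1$-John curve.
\end{proof}

Finally, simple connectivity cannot be omitted from Proposition \ref{necessary}, although it plays no part in Proposition \ref{sufficient}. Consider
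\[D=B(0,1)\setminus E,\qquad E=[0,1/2]\setminus\bigcup_{k\ge3}\big(2^{-k},2^{-k}+4^{-k}\big).\]
Each point of $D$ is joined to $i/2$ or to $-i/2$ by a segment that is a carrot with constant $3$. These two points are joined by a fixed curve in $D$, so $D$ is a John domain. The choice $p_k=2^{-k}$, $\lambda_k=4^{-k}$ produces the weak tangent $Y=\R\setminus(0,1)$, and $\C\setminus Y$ is a $D$-component. Every curve from $iT$ to $-iT$ in $\C\setminus Y$ crosses $(0,1)$, where the distance to $Y$ is at most $1/2$. Letting $T\to\infty$, we see that $\C\setminus Y$ is not a John domain.

\end{document}
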